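\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[total={7in, 9in},centering]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zb}{\overline{z}}
\newcommand{\wb}{\overline{w}}
\newcommand{\ep}{\varepsilon}
\title[Berezin Regularity and Analytic Discs]{Berezin regularity and
analytic discs: a short proof of the theorems of
\v{C}u\v{c}kovi\'c and \c{S}ahuto\u{g}lu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bounded domain in $\C^n$ is BC-regular if the Berezin transform of every
operator in the Toeplitz algebra with continuous symbols is continuous up to
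the boundary. \v{C}u\v{c}kovi\'c and \c{S}ahuto\u{g}lu proved that convex domains
without boundary discs and smooth pseudoconvex domains of finite type have this
property, and that smooth convex domains with a boundary disc and dense strongly
pseudoconvex points do not. We derive these results from estimates for the
variance of the Berezin measure. For convex domains, both directions use only
the reproducing property, Cauchy's estimate, and convexity.
\end{abstract}
\maketitle

The boundary behavior of the Berezin transform carries much information about an
operator on a Bergman space. On the unit disc, for instance, it decides whether a
finite sum of finite products of Toeplitz operators is compact, by a theorem of
Axler and Zheng \cite{AxlerZheng98}. One therefore wants to know when boundary
values exist. Arazy and Engli\v{s} \cite{ArazyEnglis01} showed that they do for
continuous symbols on smooth strongly pseudoconvex domains.
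\v{C}u\v{c}kovi\'c and \c{S}ahuto\u{g}lu \cite{CS21} found that in general the
answer depends on the geometry of the boundary. Their main result in this
direction has a positive half, \cite[Theorem 1]{CS21}, and a negative half,
\cite[Theorem 3]{CS21}. We give short proofs of both, under the original
hypotheses. The further results of \cite{CS21}, on product domains and essential
norms, are not treated here.

In \cite{CS21} the positive half for convex domains rests on the existence of peak
functions and on the theorem of Fu and Straube \cite{FuStraube98} on compactness
of the $\dbar$-Neumann operator. The negative half takes more work. It uses a
reduction to affine varieties, the localization theorem for the Bergman kernel, a
kernel comparison from \cite{FuStraube98}, and a study of weak limits of slice
measures. Tikaradze \cite{Tikaradze20}, with arguments that he credits to T.~Le,
shortened the proof of the positive half for smooth domains, still taking
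compactness of Hankel operators as input. He also showed that, when the strongly
pseudoconvex points are dense, BC-regularity forces the mean oscillation of
antiholomorphic symbols to vanish on the boundary. He does not reprove the
negative half.

We too work with a mean oscillation, that of the coordinate functions, which we
call $\sigma(z)$. Our contribution is a direct comparison of $\sigma(z)$ with the
size of the analytic discs centered at $z$ in a convex domain. Tilting the Berezin
measure by an affine density moves its barycenter over a disc of radius at least a
constant times $\sigma(z)^2$ (Lemma \ref{LemUpper}). Shrinking the domain by the
factor $1/2$ toward each point of a disc bounds the size of the disc by a constant
times $\sigma(z)$ (Lemma \ref{LemLower}). Each argument takes a few lines, and
on convex domains they replace all the tools listed above.

Both lemmas have antecedents. The conclusion of Lemma \ref{LemUpper} also follows
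from the fact that complex extreme points are peak points, which goes back to
Arenson \cite{Arenson81} and Sibony \cite{Sibony87}; see
\cite[Theorem 6]{NikolovPflug03} for a proof by representing measures and induction
on the dimension. Up to the constant, Lemma \ref{LemLower} can be deduced from the
estimates for the Bergman metric of convex domains in
\cite{NikolovPflugZwonek11}, through a relation between mean oscillation and the
Bergman metric of the kind used in \cite{BBCZ90}. Dilations of convex sets appear,
together with kernel localization, in \cite{FuStraube98,NikolovPflug03}. We use
none of these results.

For domains of finite type we claim no new idea. Like both earlier proofs, ours
quotes Catlin's compactness theorem and the weak convergence of the normalized
kernels. What remains is a condensed form of the argument in \cite{Tikaradze20}.

Section \ref{SecPrelim} fixes the notation and states the two theorems, and
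Section \ref{SecProofs} proves them. Section \ref{SecExample} applies the method to
a convex domain with a non-smooth boundary.

\section{Preliminaries and Results}\label{SecPrelim}

Throughout, $\D\subset\C^n$ is a bounded domain with boundary $b\D$, and
$\mathbb{D}$ is the open unit disc. We write $|\cdot|$ for the Euclidean norm and
$\|\cdot\|$ for the $L^2(\D)$ norm of a scalar or $\C^n$-valued function. Let $P$
be the orthogonal projection of $L^2(\D)$ onto the Bergman space $A^2(\D)$, and let
$T_{\phi}f=P(\phi f)$ for $f\in A^2(\D)$. The operators $T_{\phi}$ with
$\phi\in C(\Dc)$ generate a norm closed algebra $\mathscr{T}(\Dc)$. With $K$ the
Bergman kernel, put
\[k_z=\frac{K(\cdot,z)}{\sqrt{K(z,z)}},\qquad
\widetilde{T}(z)=\langle Tk_z,k_z\rangle,\qquad d\mu_z=|k_z|^2\,dV.\]
The Berezin transform $\widetilde{T}$ is continuous on $\D$ and bounded by the
operator norm of $T$. The Berezin measure $\mu_z$ is a probability measure, and
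$\widetilde{\phi}(z):=\widetilde{T}_{\phi}(z)=\int\phi\,d\mu_z$.

\begin{definition}[\cite{CS21}]
The domain $\D$ is \textit{BC-regular} if, for each $T\in\mathscr{T}(\Dc)$, the
function $\widetilde{T}$ extends continuously to $\Dc$.
\end{definition}

A non-trivial analytic disc in a set is a non-constant holomorphic map of
$\mathbb{D}$ into that set. The next two statements are Theorems 1 and 3 of
\cite{CS21}. In the second we also name a symbol that works for every domain.

\begin{theorem}\label{ThmPositive}
A bounded domain $\D\subset\C^n$ is BC-regular in each of the following cases:
\begin{itemize}
\item[i.] $\D$ is convex and $b\D$ contains no non-trivial analytic disc;
\item[ii.] $\D$ is $C^{\infty}$-smooth, pseudoconvex, and of finite D'Angelo type.
\end{itemize}
\end{theorem}

\begin{theorem}\label{ThmNegative}
Suppose that $\D\subset\C^n$, $n\geq 2$, is bounded, convex, and
$C^{\infty}$-smooth, that its strongly pseudoconvex points are dense in $b\D$, and
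that there is a non-trivial analytic disc in $b\D$. Then the Berezin transform of
$\psi(w)=|w|^2$ has no continuous extension to $\Dc$. In particular, $\D$ is not
BC-regular.
\end{theorem}

Case ii of Theorem \ref{ThmPositive} is the only place where we quote results. For
a $C^{\infty}$-smooth bounded pseudoconvex domain $\D$, let $N$ be the
$\dbar$-Neumann operator, the bounded inverse of $\dbar\dbar^*+\dbar^*\dbar$ on
$L^2_{(0,1)}(\D)$. We need the following standard facts about such domains.
\begin{itemize}
\item[(A)] Kohn's formula $u-Pu=\dbar^*N\dbar u$ holds whenever $u$ and $\dbar u$
are square integrable (see \cite{StraubeBook}).
\item[(B)] If $\D$ is of finite type, then $N$ is compact \cite{Catlin84}.
\item[(C)] For each $p\in b\D$, we have $k_z\to0$ weakly as $z\to p$
\cite[Lemma 4.9]{CS18}.
\end{itemize}

\section{Proofs of Theorems}\label{SecProofs}

Since $k_z(z)=\sqrt{K(z,z)}>0$, the reproducing property reads
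$f(z)=k_z(z)\langle f,k_z\rangle$ for $f\in A^2(\D)$. The Cauchy--Schwarz
inequality gives
\begin{equation}\label{EqnPoint}
|f(z)|\leq k_z(z)\|f\|,
\end{equation}
and summing squares extends this to $\C^n$-valued $f$. Taking $f=hk_z$ in the
reproducing property gives
\begin{equation}\label{EqnMean}
\int h\,d\mu_z=h(z)\quad\text{for every holomorphic polynomial } h.
\end{equation}
Thus $\mu_z$ has barycenter $z$. Let $\sigma(z)\geq0$ be its standard deviation.
With $\psi(w)=|w|^2$, we have
\begin{equation}\label{EqnVariance}
\sigma(z)^2=\int|w-z|^2\,d\mu_z(w)=\widetilde{\psi}(z)-|z|^2.
\end{equation}
This one function controls the whole algebra $\mathscr{T}(\Dc)$.

\begin{lemma}\label{LemAlgebra}
Let $\D$ be a bounded domain such that $\sigma(z)\to0$ as $z\to p$, for every
$p\in b\D$. Then $\D$ is BC-regular.
\end{lemma}

\begin{proof}
Fix $p\in b\D$. Given $\phi\in C(\Dc)$ and $\ep>0$, uniform continuity provides $C$
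such that $|\phi(w)-\phi(z)|\leq\ep+C|w-z|$ for all $w,z\in\Dc$. Hence
\[\|T_{\phi}k_z-\phi(p)k_z\|\leq\|(\phi-\phi(p))k_z\|
\leq|\phi(z)-\phi(p)|+\ep+C\sigma(z).\]
So $T_{\phi}k_z=\phi(p)k_z+o(1)$ in norm as $z\to p$. By iteration,
\[T_{\phi_1}\cdots T_{\phi_m}k_z=\phi_1(p)\cdots\phi_m(p)k_z+o(1).\]
The Berezin transform of such a product therefore extends continuously to $\Dc$,
with boundary values $\phi_1\cdots\phi_m$. This property passes to linear
combinations, and to norm limits because their Berezin transforms converge
uniformly.
\end{proof}

For convex $\D$, we recall that $(1-t)a+tq\in\D$ whenever $a\in\Dc$, $q\in\D$, and
$0<t\leq1$. A point $p\in b\D$ is \textit{complex extreme} if
$p+\mathbb{D}v\subset b\D$ holds only for $v=0$.

\begin{lemma}\label{LemUpper}
Let $\D$ be a bounded convex domain and let $p\in b\D$ be complex extreme. Then
$\sigma(z)\to0$ as $z\to p$.
\end{lemma}

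\begin{proof}
Let $d$ be the diameter of $\D$. Given $z\in\D$, choose $j$ with
$\int|w_j-z_j|^2\,d\mu_z\geq\sigma(z)^2/n$, and put
\[\ell(w)=\frac{w_j-z_j}{2d},\qquad
v(z)=\int(w-z)\overline{\ell(w)}\,d\mu_z(w)\in\C^n.\]
Then $|\ell|\leq1/2$ on $\D$ and $|v(z)|\leq d/2$. The $j$th component of $v(z)$
shows that
\begin{equation}\label{EqnUpper}
\sigma(z)^2\leq 2nd\,|v(z)|.
\end{equation}
By \eqref{EqnMean}, each of $\ell$, $w-z$, and $(w-z)\ell$ has integral zero with
respect to $\mu_z$. So, for every $\zeta\in\mathbb{D}$,
\[(1+\zeta\overline{\ell}+\overline{\zeta}\ell)\,d\mu_z\]
is a probability measure on $\D$ with barycenter $z+\zeta v(z)$. Convexity yields
$z+\mathbb{D}v(z)\subset\Dc$.

Any limit point $v$ of $v(z)$ as $z\to p$ thus satisfies
$p+\mathbb{D}v\subset\Dc$. No point $p+\zeta v$ of this disc lies in $\D$, since
otherwise the midpoint $p$ of $p+\zeta v$ and $p-\zeta v$ would lie in $\D$. As $p$
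is complex extreme, $v=0$. Hence $v(z)\to0$, and \eqref{EqnUpper} gives
$\sigma(z)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPositive}]
In case i every boundary point is complex extreme, so Lemmas \ref{LemUpper} and
\ref{LemAlgebra} apply.

In case ii, put $u_j(w)=(\wb_j-\zb_j)k_z(w)$ and
$\alpha_j=\dbar u_j=k_z\,d\wb_j$. For $f\in A^2(\D)$ we have
$\langle f,u_j\rangle=\langle(w_j-z_j)f,k_z\rangle=0$. Thus $Pu_j=0$, and
$u_j=\dbar^*N\alpha_j$ by (A). Consequently,
\[\sigma(z)^2=\sum_{j=1}^n\|u_j\|^2=\sum_{j=1}^n\langle N\alpha_j,\alpha_j\rangle.\]
As $z$ tends to a boundary point, the forms $\alpha_j$ are bounded in norm and tend
weakly to zero by (C). So $\|N\alpha_j\|\to0$ by (B). Hence $\sigma(z)\to0$, and
Lemma \ref{LemAlgebra} applies again.
\end{proof}

For Theorem \ref{ThmNegative} we need a bound in the opposite direction.

\begin{lemma}\label{LemLower}
Let $\D\subset\C^n$ be a bounded convex domain and let $\gamma:\mathbb{D}\to\D$ be
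holomorphic, with $\gamma(0)=z$. Then $|\gamma'(0)|\leq2^{n+1}\sigma(z)$.
\end{lemma}

\begin{proof}
The holomorphic map $F(w)=(w-z)k_z(w)$ has norm $\|F\|=\sigma(z)$. For $a\in\D$,
the homothety $w\mapsto(w+a)/2$ sends $\D$ into itself and has real Jacobian
$4^{-n}$. So $w\mapsto F((w+a)/2)$ has norm at most $2^n\sigma(z)$. Applying
\eqref{EqnPoint} to this map, with $a=\gamma(\zeta)$, we obtain
\[\left|F\left(\frac{z+\gamma(\zeta)}{2}\right)\right|\leq2^nk_z(z)\sigma(z),
\qquad\zeta\in\mathbb{D}.\]
The map $\zeta\mapsto F((z+\gamma(\zeta))/2)$ is holomorphic, and its derivative at
$0$ is $k_z(z)\gamma'(0)/2$. Cauchy's estimate now gives
$k_z(z)|\gamma'(0)|/2\leq2^nk_z(z)\sigma(z)$, and we cancel $k_z(z)$.
\end{proof}

This cancellation is the reason that no estimate of the Bergman kernel is needed.

\begin{proof}[Proof of Theorem \ref{ThmNegative}]
A strongly pseudoconvex point $p$ is complex extreme. Indeed, let $\rho$ be a
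defining function and suppose that $\rho(p+\zeta v)=0$ on $\mathbb{D}$. Applying
$\partial_{\zeta}$ and $\partial_{\zeta}\partial_{\overline{\zeta}}$ at $\zeta=0$
shows that $v$ is a complex tangent vector on which the Levi form vanishes, so
$v=0$.

Suppose that $\widetilde{\psi}$ extends continuously to $\Dc$. By
\eqref{EqnVariance}, so does $\sigma$. By Lemma \ref{LemUpper} the extension
vanishes at the strongly pseudoconvex points, and by density it vanishes on $b\D$.

Let $\gamma:\mathbb{D}\to b\D$ be holomorphic and non-constant. After composing
with an automorphism of $\mathbb{D}$, we may assume that $\gamma'(0)\neq0$. Fix
$q\in\D$. For $0<t<1$ the disc $(1-t)\gamma+tq$ lies in $\D$, so Lemma
\ref{LemLower} gives
\begin{equation}\label{EqnLower}
(1-t)|\gamma'(0)|\leq2^{n+1}\sigma\bigl((1-t)\gamma(0)+tq\bigr).
\end{equation}
Letting $t\to0$, we get $|\gamma'(0)|\leq2^{n+1}\sigma(\gamma(0))=0$, a
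contradiction.
\end{proof}

\begin{remark}\label{RmkClosed}
Smoothness served only to identify some complex extreme points. Let $\D$ be any
bounded convex domain and let $p\in b\D$. Lemma \ref{LemUpper} and
\eqref{EqnLower}, with $\gamma(\zeta)=p+\zeta v$, show that $\sigma(z)\to0$ as
$z\to p$ if and only if $p$ is complex extreme. If $\widetilde{\psi}$ extends
continuously to $\Dc$, the complex extreme points are therefore the zeros of a
continuous function on $b\D$. So the conclusion of Theorem \ref{ThmNegative} holds
for every bounded convex domain whose set of complex extreme points is not closed.
\end{remark}

\section{An Example}\label{SecExample}

A boundary disc alone does not rule out BC-regularity: the bidisc is BC-regular
\cite[Corollary 1]{CS21}. Its complex extreme points form a torus, which is closed,
as Remark \ref{RmkClosed} requires. The following non-smooth domain behaves
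differently.

\begin{example}
Let $X\subset\C^2$ be the union of the closed unit ball and the disc
$\overline{\mathbb{D}}\times\{1\}$, and let $\D$ be the interior of the convex hull
of $X$. The boundary is not smooth at $(1,1)$, where both $\operatorname{Re}z_1$
and $\operatorname{Re}z_2$ attain their maxima over $\Dc$. Since $|z_2|\leq1$ on
$\Dc$, the disc lies in $b\D$, and its center $(0,1)$ is not complex extreme. For
$0<\theta<2\pi$, the function $\operatorname{Re}(e^{-i\theta}z_2)$ attains its
maximum over $X$, and hence over $\Dc$, only at $(0,e^{i\theta})$. These points are
thus complex extreme, and they tend to $(0,1)$ as $\theta\to0$. By Remark
\ref{RmkClosed}, $\D$ is not BC-regular.
\end{example}

\end{document}
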